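\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\phi=\varphi
\newcommand{\A}{\mathcal{A}}
\newcommand{\hT}{\widehat T}

\begin{document}

\title{Convergence and decay of correlations in the connection picture
of the Euclidean Barrett--Crane model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfeiffer's duality transformation rewrites the Euclidean Barrett--Crane
model in terms of $S^3$-valued normal vectors. It leaves open whether the
resulting system has long range correlations, and whether it exists at all
if the intertwiners are normalized. We prove two results on these questions.
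First, the model with normalized intertwiners and trivial face amplitude
converges on every triangulated closed four-manifold, together with all
moments of the dual variables. Convergence of its partition function was
suggested by Baez, Christensen, Halford and Tsang on numerical grounds.
Second, for Pfeiffer's constrained gauge theory, all connected correlations
of bounded local observables decay exponentially, provided that each triangle
lies in at least four four-simplices. The correlation length is at most $20$
dual edges, uniformly in the triangulation and for all inverse temperatures
$0<\beta\leq\infty$. The same bound holds for the Perez--Rovelli model on
every triangulation. Both results follow from an expansion of the
$10j$-symbol in squared $6j$-symbols whose coefficients obey two sum rules.
\end{abstract}

\section{Introduction}

A spin foam model~\cite{Ba98} describes quantum geometry by a sum over
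labellings of a $2$-complex with group representations. In the Euclidean
Barrett--Crane model~\cite{BC98}, the $2$-complex is dual to a triangulated
four-manifold, the labels are quantized areas of the triangles, and each
four-simplex is weighted by a $10j$-symbol. The amplitudes of triangles and
tetrahedra are not fixed by the construction, and several choices have been
proposed~\cite{DFKR,PR01,BCHT}.

Pfeiffer~\cite{Pf02} showed that the areas can be traded for normal vectors
in $S^3$, two for each tetrahedron. If the edge amplitude factorizes, the new
Boltzmann weight is local, and the model is an $SO(4)$ lattice gauge theory
with a constraint. One edge amplitude is singled out because it makes the
constraint a projector. For this amplitude, Pfeiffer introduced a heat kernel
regulator with inverse temperature $\beta$. He asked whether long range
correlations arise, either by tuning $\beta$ or in a Coulomb phase. For
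normalized intertwiners, the edge amplitude does not factorize, and the
transformation remained formal.

The dual variables were later extended to causal and Lorentzian
models~\cite{Pf03,Ch06,CC06,Chr06}. Bonzom and Dittrich~\cite{BD13} computed
the face weights of the projector model at $\beta=\infty$, and they deduced
its finiteness from a numerically supported bound on the $10j$-symbol.
Perez~\cite{Pe01} proved that the Perez--Rovelli model is finite. Baez,
Christensen, Halford and Tsang~\cite{BCHT} found numerically that this model
is dominated by spin zero, and they predicted small, isolated islands of
higher spin on large triangulations. They also proposed the model with
normalized intertwiners and trivial face amplitude. They gave numerical
evidence and a heuristic argument for its convergence, and asked for a proof.
That argument assumes an unproved bound on the $10j$-symbol and ignores the
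border of admissibility. The asymptotics under a common rescaling of the
spins~\cite{BCE,FL03} do not fill these gaps. Area correlations were studied
numerically by Khavkine and Christensen~\cite{KC07}. We know of no earlier
proof of convergence for the model of~\cite{BCHT}, and of no rigorous bound on
the correlation length of any of these models.

In this article, we prove that the model of~\cite{BCHT} converges on every
triangulation and that all moments of its dual variables exist
(Theorem~\ref{thm_normalized}). We then show that the projector model has no
long range correlations for any $\beta\leq\infty$ if each triangle lies in at
least four four-simplices (Theorem~\ref{thm_decay}). This class contains the
standard hypercubic triangulation and all barycentric subdivisions. For the
Perez--Rovelli model, we obtain the same decay on all triangulations, and we
confirm the island picture.

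The article has the following structure. Section~\ref{sect_prelim} collects
the rules for relativistic spin networks and some properties of the
tetrahedral network. Section~\ref{sect_model} defines the models and contains
the estimates for a single four-simplex. In Section~\ref{sect_dual}, these are
applied to entire triangulations. Section~\ref{sect_conclusion} lists what
remains open.

\section{Preliminaries}
\label{sect_prelim}

\subsection{Spherical functions and networks}

We label the irreducible representations of $SU(2)$ by their dimensions
$d=2j+1\in\{1,2,\ldots\}$ and call $d=1$ \emph{trivial}. Integrals over
$S^3\cong SU(2)$ use the invariant probability measure. If $\phi\in[0,\pi]$ is
the angle between $x,y\in S^3$, we write
\begin{equation}
  \chi_d(x,y)=\chi_d(\phi)=\frac{\sin d\phi}{\sin\phi},\qquad
  d\otimes d':=\{|d-d'|+1,\,|d-d'|+3,\ldots,d+d'-1\}.
\end{equation}
The set $d\otimes d'$ has $\min(d,d')$ elements, and the relation
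$k\in d\otimes d'$ is symmetric in all three labels. We use the standard rules
of \emph{fusion}, \emph{orthogonality} and \emph{contraction},
\begin{gather}
  \chi_d\chi_{d'}=\sum_{k\in d\otimes d'}\chi_k,\qquad
  \int\chi_d(x,y)\chi_{d'}(y,z)\,dy=\frac{\delta_{dd'}}{d}\chi_d(x,z),\notag\\
  \sum_d d\,\chi_d(x,y)=\delta(x,y).
\end{gather}
The last rule is only ever integrated against polynomials, so that finitely
many terms contribute.

A \emph{network} is a graph whose \emph{links} carry labels. Its
\emph{evaluation}~\cite{Bar98} is the integral, over one point of $S^3$ for
each \emph{node}, of the product of one $\chi_d$ for each link. A cycle of
length $n$ evaluates to $d^{2-n}$ if all its labels equal $d$, and to zero
otherwise.

All evaluations are non-negative~\cite{BaCh02,Pf03b}. Indeed,
$\chi_d(x,y)=\langle\omega,(\rho(x)\otimes\bar\rho(y))\omega\rangle$, where
$\rho$ is the representation of dimension $d$ and
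$\omega=\sum_ie_i\otimes e_i$. An evaluation is therefore a diagonal matrix
element of the orthogonal projector given by the Haar integrals.

For four labels, let
$N=\int\chi_{d_1}\chi_{d_2}\chi_{d_3}\chi_{d_4}
=|(d_1\otimes d_2)\cap(d_3\otimes d_4)|$. Comparing the end points of the two
sets, one finds that
\begin{equation}
\label{eq_eye}
  N=\min_i\min\bigl\{d_i,\ \tfrac12(d_1+d_2+d_3+d_4)-d_i\bigr\}
  \qquad\mbox{whenever $N>0$.}
\end{equation}

\subsection{The tetrahedral network}

For triples of labels $t=(d_{12},d_{13},d_{23})$ and $k=(k_1,k_2,k_3)$, put
$[k]:=k_1k_2k_3$ and
\begin{equation}
  F_t:=\prod_{a<b\leq3}\chi_{d_{ab}}(x_a,x_b),\qquad
  \Theta_k:=\int\prod_{a=1}^3\chi_{k_a}(x_a,y)\,dy,\qquad
  \tau(t,k):=\int F_t\,\Theta_k .
\end{equation}
The number $\tau\geq0$ is the evaluation of a tetrahedron, which is the square
of a $6j$-symbol. By fusion and orthogonality, it vanishes unless
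$k_a\in d_{ab}\otimes d_{ac}$ for $\{a,b,c\}=\{1,2,3\}$.

\begin{lemma}
\label{lemma_tet}
Let $\sigma(t):=\sum_k\tau(t,k)$. Then
\begin{gather}
\label{eq_expand}
  F_t=\sum_k[k]\,\tau(t,k)\,\Theta_k,\\
\label{eq_parseval}
  \sum_k[k]\,\tau(t,k)^2=\sum_{0\leq l<\min t}\frac{1}{2l+1},\\
\label{eq_taumax}
  \tau(t,k)\leq\frac{d_{12}}{d_{13}d_{23}},\\
\label{eq_sigma}
  \sigma(t)\leq\frac{\pi^2}{8},\qquad\mbox{and}\qquad
  \sigma(t)=\frac1{\max t}\quad\mbox{if $\min t=1$.}
\end{gather}
\end{lemma}

\begin{proof}
Consider the functions on $(S^3)^3$ that belong to the Peter--Weyl component
$k_a$ in the variable $x_a$. The $SO(4)$-invariant ones form a space of
dimension one if $k_3\in k_1\otimes k_2$, and of dimension zero otherwise. In
the first case, the space is spanned by $\Theta_k$, and orthogonality gives
$\|\Theta_k\|_2^2=1/[k]$. Since $F_t$ is an invariant polynomial, this
proves~\eqref{eq_expand}. The left hand side of~\eqref{eq_parseval} is then
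$\int F_t^2$. It is evaluated using $\chi_d^2=\sum_{l<d}\chi_{2l+1}$ and the
rule for a cycle of length three.

Contracting the link $k_2$ leaves a triangle, so that
$\sum_{k_2}k_2\tau\leq1/d_{13}$. If $\tau\neq0$, we also have
$k_2\geq|d_{23}-d_{12}|+1\geq d_{23}/d_{12}$. This gives~\eqref{eq_taumax}.

If $d_{12}=1$, then $\tau=1/(d_{13}d_{23})$ for $k_1=d_{13}$, $k_2=d_{23}$,
$k_3\in d_{13}\otimes d_{23}$, and $\tau=0$ otherwise. This gives the second
part of~\eqref{eq_sigma}.

For the first part, the integrable function $\Gamma(\phi)=1/(2-2\cos\phi)$
satisfies $\int\Gamma\chi_d=1$ for all $d$. Hence
$\sigma(t)=\int F_t\prod_a\Gamma(x_a,y)\,dx_a$ for any fixed $y$. In polar
coordinates around $y$, the spherical functions with label $d$ have angular
momenta $0\leq l<d$ and radial parts $\psi_{dl}(\phi)/\sin\phi$. Here
\begin{equation}
  \psi_{dl}\propto\sin^\lambda\!\phi\;C_n^\lambda(\cos\phi),\qquad
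  \lambda=l+1,\quad n=d-\lambda,\qquad\int_0^\pi\psi_{dl}^2\,d\phi=1,
\end{equation}
with Gegenbauer polynomials $C_n^\lambda$. Since $d\chi_d$ is the kernel of the
projector onto these functions,
\begin{equation}
\label{eq_multipole}
  \sigma(t)=\sum_{l<\min t}(2l+1)\,
  \frac{\Gamma^l_{d_{12}d_{13}}\Gamma^l_{d_{12}d_{23}}\Gamma^l_{d_{13}d_{23}}}
       {d_{12}d_{13}d_{23}},\qquad
  \Gamma^l_{dd'}:=\int_0^\pi\psi_{dl}\psi_{d'l}\,\Gamma\,d\phi .
\end{equation}
For all real $\lambda>1/2$, the radial function solves
$-\psi''+\lambda(\lambda-1)\psi/\sin^2\phi=(n+\lambda)^2\psi$. We differentiate
with respect to $\lambda$ and integrate against $\psi$. The boundary terms
vanish because $\psi=O(\sin^\lambda\phi)$, and we obtain
$(2l+1)\int\psi_{dl}^2/\sin^2\phi\,d\phi=2d$. Now
$\Gamma=(1+\cos\phi)/(2\sin^2\phi)$, and $\psi_{dl}^2$ is symmetric about
$\pi/2$. Therefore $\Gamma^l_{dd}=d/(2l+1)$, and
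$|\Gamma^l_{dd'}|\leq\sqrt{dd'}/(2l+1)$ by the Cauchy--Schwarz inequality.
Equation~\eqref{eq_multipole} yields
$\sigma(t)\leq\sum_{l\geq0}(2l+1)^{-2}=\pi^2/8$.
\end{proof}

\subsection{Two-complexes}

A \emph{triangulation} is a finite simplicial triangulation of a closed
four-manifold. Its dual $2$-complex has vertices $V$ (four-simplices), edges
$E$ (tetrahedra) and faces $F$ (triangles). The boundary of a face $f$ is a
cycle of $n_f\geq3$ distinct vertices. Distances are measured in the graph
$(V,E)$. The five edges and ten faces at a vertex form the nodes and links of
a complete graph $K_5$.

\section{The Barrett--Crane model}
\label{sect_model}

\subsection{Definition of the models}

The \emph{$10j$-symbol} is the evaluation of $K_5$,
\begin{equation}
  T=\int\prod_{a<b\leq5}\chi_{d_{ab}}(x_a,x_b)\,dx_1\cdots dx_5 .
\end{equation}
Let $N_a$ be the number $N$ of the four labels at the node $a$. The symbol
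formed from normalized intertwiners is $\hT:=T/\sqrt{N_1\cdots N_5}$. If some
$N_a$ vanishes, then $T=0$, and we put $\hT=0$.

\begin{definition}
The \emph{dual variables} are points $x_{v,e}\in S^3$, one for each end $v$ of
each edge $e$. Let $\phi_{f,v}$ be the angle between the two variables at $v$
that belong to the edges of $f$. For a labelling $d=(d_f)_{f\in F}$, face
amplitudes $w$ and edge amplitudes $\A_e$, we put
\begin{equation}
  \Omega(d,x)=\prod_{e\in E}\A_e\prod_{f\in F}\Bigl(w(d_f)
     \prod_{v\in f}\chi_{d_f}(\phi_{f,v})\Bigr),\qquad
  W_O(d)=\int O(d,x)\,\Omega(d,x)\,dx ,
\end{equation}
where $\A_e$ depends on the four labels at $e$, and $O$ is an observable. The
\emph{spin foam weight} is $W:=W_1=\prod_fw(d_f)\prod_e\A_e\prod_vT_v$. The
partition function and the expectation values are
\begin{equation}
  Z=\sum_dW(d),\qquad\langle O\rangle=\frac1Z\sum_dW_O(d).
\end{equation}
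\end{definition}

The transformation of~\cite{Pf02} consists in summing $\Omega$ over $d$ before
integrating over $x$. We consider three choices of amplitudes:
\begin{center}
\begin{tabular}{lll}
projector model~\cite{Pf02}: & $w=d^2e^{-(d^2-1)/(4\beta)}$, &
   $\A_e=\prod_{f\ni e}d_f^{-1}$,\\[2pt]
Perez--Rovelli model~\cite{PR01,BCHT}: & $w=d^2$, &
   $\A_e=N_e\prod_{f\ni e}d_f^{-2}$,\\[2pt]
normalized model~\cite{BCHT}: & $w=1$, & $\A_e=1/N_e$.
\end{tabular}
\end{center}
Here $0<\beta\leq\infty$, and $1/N_e$ is read as zero if $N_e=0$. In the
normalized model, $W=\prod_v\hT_v$.

\subsection{Properties of the $10j$-symbol}

The first estimate uses the splitting of $K_5$ into two pentagons, an idea of
Christensen~\cite{Chr06}, who also showed that the second integral below is
finite.

\begin{lemma}
\label{lemma_pentagon}
Let $\kappa:=\sum_{d\ \mathrm{odd}}d^{-3}$. For all labels,
\begin{equation}
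  \int\prod_{a<b}|\chi_{d_{ab}}(x_a,x_b)|\,dx\leq\kappa,\qquad
  \int\prod_{a<b}\frac1{\sin\phi_{ab}}\,dx\leq32\kappa .
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to bound the integrals of
$\prod\chi_d^2$ and of $\prod\sin^{-2}\phi$ over a pentagon. The first is at
most $\kappa$ by fusion and the rule for cycles. The second is then at most
$2^5\kappa$ by Fatou's lemma, because the average of $\chi_d^2$ over $d\leq J$
tends to $1/(2\sin^2\phi)$ as $J\to\infty$.
\end{proof}

The main tool is the following expansion. We keep the notation
$t=(d_{12},d_{13},d_{23})$.

\begin{proposition}[Sum rules]
\label{prop_sumrules}
There are numbers $U(k)\geq0$, depending on $k$ and on the seven labels not
in $t$, such that
\begin{gather}
\label{eq_star}
  d_{45}\,T=\sum_k\tau(t,k)\,U(k),\\
\label{eq_sumrules}
  \sum_{d_{45}}U(k)\leq\prod_{a=1}^3\mathbf 1[k_a\in d_{a4}\otimes d_{a5}],
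  \qquad\sum_kU(k)=N_4N_5 .
\end{gather}
\end{proposition}

\begin{proof}
Inserting~\eqref{eq_expand} into the definition of $T$ gives~\eqref{eq_star}
with
\begin{equation}
  U(k)=d_{45}[k]\int\Theta_k(x_1,x_2,x_3)\,\chi_{d_{45}}(x_4,x_5)
  \prod_{a=1}^3\chi_{d_{a4}}(x_a,x_4)\chi_{d_{a5}}(x_a,x_5)\,dx .
\end{equation}
The integral is the evaluation of a network with six nodes, so $U(k)\geq0$.

The sum over $d_{45}$ sets $x_4=x_5$. The integral over $x_a$, $a\leq3$, then
gives $\chi_{k_a}(y,x_4)/k_a$ if $k_a\in d_{a4}\otimes d_{a5}$, and zero
otherwise. What remains is $\int\chi_{k_1}\chi_{k_2}\chi_{k_3}\leq1$.

The sum over $k$ sets $x_1=x_2=x_3=y$. The product
$\chi_{d_{14}}\chi_{d_{24}}\chi_{d_{34}}$ contains $\chi_{d_{45}}$ with
multiplicity $N_4$, and similarly at the node $5$. The remaining triangle
therefore evaluates to $N_4N_5/d_{45}$.
\end{proof}

For example, let all ten labels equal $2$. For $k=(1,1,1)$, for the three
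permutations of $(1,3,3)$ and for $(3,3,3)$, one has
$\tau=\frac12,\frac16,\frac19$ and $U=\frac12,\frac56,1$, so that
$T=\frac7{18}$.

Only $k\in I:=I_1\times I_2\times I_3$ contribute to~\eqref{eq_star}, where
$I_a:=(d_{ab}\otimes d_{ac})\cap(d_{a4}\otimes d_{a5})$ has $N_a$ elements.

\begin{corollary}
For every numbering of the five nodes, $T\leq\pi^2/(8d_{45})$ and
\begin{equation}
\label{eq_pointwise}
  \hT\leq\frac{d_{12}}{d_{13}d_{23}d_{45}} .
\end{equation}
If $I$ is not empty, then
\begin{equation}
\label{eq_ltwo}
  \sum_{d_{45}}d_{45}^2\,\hT^2\leq\frac1{N_1N_2N_3}\sum_{k\in I}\tau(t,k)^2 .
\end{equation}
\end{corollary}

\begin{proof}
The first bound follows from $U\leq1$ and~\eqref{eq_sigma}. The sum rules also
give
\[
  d_{45}T\leq\min(N_1N_2N_3,N_4N_5)\max_k\tau
  \leq\sqrt{N_1\cdots N_5}\,\max_k\tau,
\]
so that~\eqref{eq_pointwise} follows from~\eqref{eq_taumax}. By the
Cauchy--Schwarz inequality, $(d_{45}T)^2\leq N_4N_5\sum_{k\in I}\tau^2U$. We
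divide by $N_1\cdots N_5$ and sum over $d_{45}$. This proves~\eqref{eq_ltwo}
because $I$ does not depend on $d_{45}$.
\end{proof}

\subsection{Summability of the normalized symbol}

In what follows, $C$ denotes absolute constants whose value may change.

\begin{theorem}
\label{thm_lthree}
For $J\geq2$, the sum over all ten labels satisfies
\begin{equation}
\label{eq_lthree}
  \sum_{\max d_{ab}\geq J}\hT^3\leq C\,\frac{(\log J)^{13}}{J}.
\end{equation}
In particular, the $\ell^3$-norm $\|\hT\|_3$ is finite.
\end{theorem}

\begin{proof}
Divide the labels into boxes $D_{ab}\leq d_{ab}<2D_{ab}$, where the $D_{ab}$
are powers of two. Put $\Lambda=\max D_{ab}$ and $L=1+\log\Lambda$. There are at
most $CL^9$ boxes with a given $\Lambda$, so it suffices to show that
\begin{equation}
\label{eq_box}
  \sum_{\rm box}\hT^3\leq CL^4/\Lambda .
\end{equation}
Number the nodes so that $D_{45}=\Lambda$ and $D_{12}\leq D_{13}\leq D_{23}$. For
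$a\leq3$, put
\[
  \mu_a=\min(D_{a4},D_{a5}),\qquad
  (\nu_1,\nu_2,\nu_3)=(D_{12},D_{12},D_{13}),\qquad
  \rho_a=\min(\mu_a,\nu_a).
\]
All four labels at the node $a$ are at least $\rho_a$.

\emph{The border of admissibility.} Fix $t$ in the box and $k$ with
$\tau(t,k)\neq0$. We claim that
\begin{equation}
\label{eq_count}
  {\sum}'\frac1{N_a}\leq CL\,\frac{k_a\mu_a}{\rho_a},
\end{equation}
where the sum is over the pairs $(d_{a4},d_{a5})$ in the box with
$k_a\in d_{a4}\otimes d_{a5}$. Suppose, say, that $\mu_a=D_{a4}$. There are
$\mu_a$ values of $d_{a4}$, and for each of them at most $k_a$ values of
$d_{a5}$.

If $k_a\leq\rho_a$, then $I_a$ contains all of $k_a,k_a+2,\ldots$ that are below
$2\rho_a$. Hence $N_a\geq\rho_a/2$, and~\eqref{eq_count} follows. If
$k_a>\rho_a$, we use~\eqref{eq_eye} in the form
$1/N_a\leq1/\rho_a+\sum_{i=1}^41/\ell_i$, where $\ell_i$ is half the sum of the
four labels minus the $i$-th label. Each $\ell_i$ is a positive integer below
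$4\Lambda$ and an injective function of $d_{a5}$. The sum over $d_{a5}$ is thus
at most $k_a/\rho_a+CL\leq CLk_a/\rho_a$, which again gives~\eqref{eq_count}.

\emph{The sum of squares.} We sum over $d_{45}$ with~\eqref{eq_ltwo}, then over
the three pairs with~\eqref{eq_count}, then over $k$ with~\eqref{eq_parseval},
and finally over $t$. With $\mu_a^+=\max(\mu_a,\nu_a)$, so that
$\mu_a/\rho_a=\mu_a^+/\nu_a$, the result is
\begin{equation}
\label{eq_boxtwo}
  \sum_{\rm box}\hT^2
  \leq\frac{CL^4}{\Lambda^2}\,D_{12}D_{13}D_{23}\prod_{a=1}^3\frac{\mu_a}{\rho_a}
  =\frac{CL^4}{\Lambda^2}\,\frac{D_{23}}{D_{12}}\,\mu_1^+\mu_2^+\mu_3^+ .
\end{equation}

\emph{The third factor.} If $\mu_a<\nu_a$ for some $a$, then
$\mu_1^+\mu_2^+\mu_3^+\leq D_{13}\Lambda^2$. By~\eqref{eq_pointwise}, we have
$\hT\leq2D_{12}/(D_{13}D_{23}\Lambda)$ on the box. Multiplying
by~\eqref{eq_boxtwo} gives~\eqref{eq_box}.

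Otherwise $\mu_a^+=\mu_a$ for all $a$. We then apply~\eqref{eq_pointwise} with
the nodes $3$ and $5$ exchanged,
\[
  \hT\leq\frac{d_{12}}{d_{15}d_{25}d_{34}}\leq\frac{2D_{12}}{\mu_1\mu_2\mu_3}.
\]
Multiplying by~\eqref{eq_boxtwo} gives $CL^4D_{23}/\Lambda^2\leq CL^4/\Lambda$.
\end{proof}

\subsection{Partial sums at a four-simplex}

The decay of correlations requires an estimate with explicit constants. We
divide the ten links into \emph{fixed} links, whose labels are given, and
\emph{free} links, whose labels are summed with weight $d^{-2}$.

\begin{proposition}
\label{prop_local}
\begin{enumerate}
\item
  Suppose that the four links at some node are all fixed, and that at least one
  of them is non-trivial. Then
  $\sum_{\rm free}T\prod_{\rm free}d_{ab}^{-2}\leq\theta:=4/5$.
\item
  The sum of $T\prod_{a<b}d_{ab}^{-2}$ over all labellings of $K_5$ other than
  the trivial one is at most $0.43$.
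\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_{ab}(d)=d^{-2}$ for a free link. For a fixed link, let $p_{ab}$ be the
indicator function of its label. Put $p(t)=p_{12}p_{13}p_{23}$ and
\[
  c_a(k_a)=\sum_{d,d'\colon k_a\in d\otimes d'}p_{a4}(d)\,p_{a5}(d').
\]
Proposition~\ref{prop_sumrules} gives
\begin{equation}
\label{eq_contracted}
  \sum_{\rm all\ labels}d_{45}\,T\prod_{ab\neq45}p_{ab}(d_{ab})\leq
  R:=\sum_{t,k}p(t)\,\tau(t,k)\prod_{a=1}^3c_a(k_a).
\end{equation}

\emph{Parity classes.} If $\tau(t,k)\neq0$, then $k_a$ is even precisely if the
two labels of $t$ at the node $a$ differ in parity. The triples $t$ thus fall
into four classes. In class $0$, all $k_a$ are odd. In class $a\in\{1,2,3\}$,
only $k_a$ is odd. Let $s_i$ be the sum of $p(t)\sigma(t)$ over class $i$. We
claim that
\begin{equation}
\label{eq_classes}
  \max_is_i\leq1.3,\qquad\sum_is_i\leq2.3,\qquad
  s_1,s_2,s_3\leq0.79\ \mbox{ if no fixed label exceeds $2$.}
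\end{equation}
By~\eqref{eq_sigma}, $\sigma(t)$ is at most $1$, $1/d$, $(dd')^{-1/2}$ or
$1.234$ if $t$ has no non-trivial label, one such label $d$, two such labels
$d,d'$, or three. The values of $\zeta(2)$, $\zeta(5/2)$ and $\zeta(3)$ give the
following upper bounds.
\[
\begin{array}{l|ccc}
 & \sum d^{-2} & \sum d^{-5/2} & \sum d^{-3}\\\hline
 \mbox{odd $d\geq3$} & 0.234 & 0.105 & 0.052\\
 \mbox{even $d$}     & 0.412 & 0.238 & 0.151
\end{array}
\]
Making a fixed trivial link free can only increase the $s_i$. We may therefore
assume that $q$ links of $t$ are fixed and non-trivial and that the others are
free. For $q=0$,
\begin{align*}
  s_0&\leq1+3(0.052)+3(0.105)^2+1.234\,(0.234^3+0.412^3)<1.292,\\
  s_a&\leq0.151+2(0.105)(0.238)+0.238^2
        +1.234\,(0.234)(0.412)(0.234+0.412)<0.335 .
\end{align*}
For $q\geq1$, different parities of the free labels give different classes. For
$q=1$, the four class sums are at most
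\begin{align*}
  \tfrac12+\sqrt2\,(0.105)+1.234\,(0.234)^2&<0.72 &&\mbox{(both odd),}\\
  0.238/\sqrt2+1.234\,(0.234)(0.412)&<0.29 &&\mbox{(mixed, twice),}\\
  1.234\,(0.412)^2&<0.21 &&\mbox{(both even).}
\end{align*}
For $q=2$, the two class sums are at most $\frac12+1.234\,(0.234)<0.79$ and
$1.234\,(0.412)<0.51$. For $q=3$, there is a single term, which is at most
$1.234$, and $t=(2,2,2)$ belongs to class $0$. This proves~\eqref{eq_classes}.

\emph{The factors $c_a$.} Each $c_a$ is bounded by some $u$ on one parity of
$k_a$, called \emph{preferred}, and by some $u'\leq u$ on the other.
\begin{itemize}
\item
  If both links $a4$ and $a5$ are fixed, we can take $(u,u')=(1,0)$.
\item
  If exactly one is fixed, with label $d_0$, then
  $c_a=\sum_{d\in d_0\otimes k_a}d^{-2}$ has at most $d_0$ terms, all of one
  parity. We can take $(\frac{10}9,\frac5{16})$ for $d_0\leq2$,
  $(1.152,0.412)$ for $d_0=3$, and $(1.234,0.412)$ in general. For $d_0\leq2$
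  and odd $k_a$, we have $c_a\leq1$.
\item
  If both are free, then $c_a(1)=\zeta(4)<1.083$ and
  $c_a(2)=2(\pi^2/3-3)<0.58$. For $k_a\geq3$, we have
  $c_a\leq\frac29+0.234^2+0.412^2<0.45$. We can take $(1.083,0.58)$.
\end{itemize}
Let $(u,u')$ be valid for all three nodes. Any two classes differ at two nodes.
If the preferred parities form a class, that class has weight at most $u^3$
in~\eqref{eq_contracted}, and the others have weight at most $uu'^2$. Otherwise
every class has weight at most $u^2u'$. By~\eqref{eq_classes},
\begin{equation}
\label{eq_rbound}
  R\leq\max\{1.3\,u^3+uu'^2,\ 2.3\,u^2u'\}.
\end{equation}

\emph{Part 1.} Let $M\geq2$ be the largest fixed label, and number the nodes so
that the link $45$ is fixed with label $M$. The sum in question is at most
$R/M$. For $M\geq4$, equation~\eqref{eq_rbound} with $(1.234,0.58)$ gives
$R<2.86$. For $M=3$, the pair $(1.152,0.58)$ gives $R<2.38$.

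For $M=2$, we can arrange that all four links at the node $5$ are fixed. Then
$(u,u')=(\frac{10}9,\frac5{16})$ is valid, $uu'^2<0.109$, and class $0$ has
weight at most $1$. Hence
\[
  R\leq\max\bigl\{1.3+2.3\,(0.109),\ \ 0.79\,u^3+2.3\,(0.109),\ \
  2.3\,u^2u'\bigr\}<1.56 .
\]
In all three cases, $R/M<4/5$.

\emph{Part 2.} If all links are free, then~\eqref{eq_rbound} with
$(1.083,0.58)$ gives $R<2.02$. The trivial labelling contributes $1$ to the left
hand side of~\eqref{eq_contracted}. Since $d^{-2}\leq d/8$ for $d\geq2$, the
labellings with $d_{45}\geq2$ contribute at most $1.02/8$ to the sum in
question. The same holds for each of the ten links. If $T\neq0$, no node meets
exactly one non-trivial link, so a non-trivial labelling has at least three of
them. The sum is therefore at most $\frac{10}3\cdot\frac{1.02}8<0.43$.
\end{proof}

\section{Dual variables without a regulator}
\label{sect_dual}

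\subsection{The normalized model}

Let $Z_J$ denote the partition sum restricted to labels $d_f\leq J$.

\begin{theorem}[Convergence]
\label{thm_normalized}
For the normalized model on any triangulation, the following statements hold.
\begin{enumerate}
\item
  $1\leq Z\leq\|\hT\|_3^{|V|}<\infty$.
\item
  $Z-Z_J=O(J^{-1}\log^{13}J)$ as $J\to\infty$.
\item
  For every polynomial $O$ in the dual variables, $\sum_d|W_O(d)|<\infty$. All
  moments of the dual weight $Z_J^{-1}\sum_{d_f\leq J}\Omega(d,x)$ therefore
  converge as $J\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Finner's form of H\"older's inequality~\cite{Fi92}: if $B_v\geq0$ depends
only on the ten labels at $v$, then
\begin{equation}
\label{eq_finner}
  \sum_d\prod_{v\in V}B_v\leq\prod_{v\in V}\|B_v\|_3 .
\end{equation}
To see this, sum over one label at a time. The label $d_f$ occurs in $n_f\geq3$
factors. By H\"older's inequality and $\|\cdot\|_{n_f}\leq\|\cdot\|_3$, each of
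them can be replaced by its $\ell^3$-norm in $d_f$.

The choice $B_v=\hT$ proves (1), since the trivial labelling has weight $1$. For
(2), consider the terms with $d_f>J$ for a given face $f$. In three of the
factors, $\hT$ can then be restricted to $\max d_{ab}>J$. We
apply~\eqref{eq_finner} and~\eqref{eq_lthree} and sum over $f$.

For (3), note that $\Omega(d,x)$ is invariant under an independent $O(4)$
transformation at each vertex. We can therefore average $O$ over these
transformations. The result is a polynomial in the $\cos\phi_{f,v}$, so it
suffices to consider $O=\prod_{f,v}\chi_{l_{f,v}}(\phi_{f,v})$, with all
$l_{f,v}\leq l$. By fusion, this replaces each $T_v(d)$ by a sum of symbols
$T(d')$ with $|d'_{ab}-d_{ab}|<l$. If all $N_e(d)\geq1$, then~\eqref{eq_eye}
gives $N_a(d')\leq N_a(d)+2l\leq(1+2l)N_a(d)$. Hence
$0\leq W_O\leq\prod_vB_v$, where $B_v$ is a constant times a finite sum of
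translates of $\hT$, and~\eqref{eq_finner} applies.
\end{proof}

\begin{remark}
\begin{enumerate}
\item
  The proof only uses that each triangle lies in at least three different
  four-simplices. It therefore also applies to pseudomanifolds with this
  property, which is the setting in which the question is posed in~\cite{BCHT}.
\item
  The partition function stays finite for $w(d)=d^\alpha$ with
  $0\leq\alpha<1/10$. In this case, take $B_v=\hT\,(\max d_{ab})^{10\alpha/3}$,
  which lies in $\ell^3$ by~\eqref{eq_lthree}.
\end{enumerate}
\end{remark}

The condition $n_f\geq3$ cannot be dropped. The following divergence was
observed numerically in~\cite{BCHT}.

\begin{proposition}
For two four-simplices glued along their entire boundaries, the normalized model
has $Z_J\geq cJ$ with some $c>0$.
\end{proposition}

\begin{proof}
Here $Z=\sum\hT^2$. Contracting the four links at the node $5$ gives
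$\sum_{d_{15},\ldots,d_{45}}T\prod_ad_{a5}=\prod_{a<b\leq4}d_{ab}$. Let the six
labels on the right range over $[\lambda,2\lambda)$ for an integer $\lambda$.
Then $T=0$ unless all $d_{a5}<6\lambda$. There are thus at most $C\lambda^{10}$
non-zero terms, their sum is $\sum T\geq\lambda^8/C$, and all
$N_a\leq6\lambda$. The Cauchy--Schwarz inequality gives
$Z_{6\lambda}\geq\lambda^{16-10-5}/C$.
\end{proof}

\subsection{The projector model}

For finite $\beta$, the duality transformation of~\cite{Pf02} reads
\begin{equation}
\label{eq_duality}
  Z=\int\prod_{f\in F}h^\beta_{n_f}\bigl((\phi_{f,v})_{v\in f}\bigr)\,dx,\qquad
  h_n^\beta=\sum_dd^{2-n}e^{-(d^2-1)/(4\beta)}\prod_{i=1}^n\chi_d(\phi_i).
\end{equation}
Before we study correlations, we record that the regulator can be removed. The
weights $h_n^\infty$ are those of~\cite{BD13}, and the argument follows the
strategy used for the Lorentzian model in~\cite{Ch06,Chr06}.

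\begin{proposition}
\label{prop_projector}
On any triangulation, \eqref{eq_duality} holds for all $0<\beta\leq\infty$, with
a non-negative integrand and $1\leq Z\leq2^{|F|}(32\kappa)^{|V|}$. As
$\beta\to\infty$, the resulting probability measures converge in total variation
to the one for $\beta=\infty$.
\end{proposition}

\begin{proof}
For finite $\beta$, the weight $h_n^\beta$ is the average of the $SU(2)$ heat
kernel at $g_1\cdots g_n$, where $g_i$ ranges over the conjugacy class of angle
$\phi_i$. It is therefore positive.

Let all $\phi_i\in(0,\pi)$. We claim that $h_n^\beta\leq2/\prod_i\sin\phi_i$ and
that $h_n^\beta\to h_n^\infty$. For $n\geq4$, this follows from $\zeta(2)<2$. For
$n=3$, the product $\prod_i\sin d\phi_i$ is an average of four terms
$\pm\sin d\vartheta$, with $\vartheta=\phi_1\pm\phi_2\pm\phi_3$. The series
$\sum_d\sin(d\vartheta)/d$ converges, and its partial sums are bounded by $2$.
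The claim then follows by Abel summation.

By Lemma~\ref{lemma_pentagon} and dominated convergence, the integrand
of~\eqref{eq_duality} converges in $L^1$. The spin foam sum converges to its
value at $\beta=\infty$ by monotone convergence.
\end{proof}

\subsection{Decay of correlations}

\begin{definition}
A model is \emph{damped} if its face and edge amplitudes are non-negative, equal
$1$ for trivial labels, and satisfy
$\prod_fw(d_f)\prod_e\A_e\leq\prod_fd_f^{-2}$ for every labelling. An observable
is \emph{supported in} $X\subseteq V$ if it is a bounded measurable function of
the dual variables at the vertices of $X$ and of the labels of the faces that
meet $X$.
\end{definition}

For a damped model, $\sum_d\int|\Omega(d,x)|\,dx<\infty$ by
Lemma~\ref{lemma_pentagon}. Sums and integrals can therefore be exchanged
freely.

\begin{remark}
\label{rem_damped}
The following models are damped.
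\begin{enumerate}
\item
  The projector model for all $0<\beta\leq\infty$, if all $n_f\geq4$. Each face
  then contributes at most $d^{2-n_f}$. The condition holds for the standard
  triangulation of a periodic hypercubic lattice, where $n_f\in\{4,6\}$. It also
  holds for every barycentric subdivision, where $n_f$ is even.
\item
  The projector model for $\beta\leq1$ on any triangulation, because
  $e^{-(d^2-1)/4}\leq1/d$ for all labels $d$.
\item
  The Perez--Rovelli model on any triangulation. Since
  $N_e\leq\prod_{f\ni e}d_f^{1/4}$, each face contributes at most
  $d^{2-7n_f/4}\leq d^{-13/4}$.
\item
  The model with $w=d^2$ and $\A_e=\prod_{f\ni e}d_f^{-2}$, also considered
  in~\cite{Pf02}, on any triangulation.
\end{enumerate}
\end{remark}

For a labelling $d$, let $V(d)$ be the set of vertices that lie on a non-trivial
face. A \emph{polymer} is a labelling $\gamma$ whose non-trivial faces form a
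non-empty connected set, two faces being adjacent if they share a vertex. We
write $|\gamma|=|V(\gamma)|$, and we say that $\gamma$ contains or meets whatever
$V(\gamma)$ does. Every labelling decomposes uniquely into disjoint polymers, and
$W$ is the product of their weights.

For $S\subseteq V$, let $W^S$ be the weight $W$ in which $T_v$ is replaced by
$\kappa$ for all $v\in S$. If $O$ is supported in $S$, then
Lemma~\ref{lemma_pentagon} gives
\begin{equation}
\label{eq_source}
  |W_O(d)|\leq\|O\|_\infty W^S(d).
\end{equation}

\begin{lemma}
\label{lemma_growth}
In a damped model, for all $v\in V$ and $S\subseteq V$,
\begin{equation}
  \sum_{\gamma\ni v}W(\gamma)\,\theta^{-(|\gamma|-1)}\leq0.43,\qquad
  \sum_\eta W^S(\eta)\,\theta^{-|V(\eta)\setminus S|}
     \leq\bigl(\kappa\,\zeta(2)^{10}\bigr)^{|S|}.
\end{equation}
The second sum is over the labellings all of whose polymers meet $S$, including
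the trivial labelling.
\end{lemma}

\begin{proof}
Fix an ordering of $E$. We reveal $\eta$ step by step. At first, the vertices of
$S$ are \emph{visited}, and the labels of all faces that meet them are revealed.
At each later step, take the first edge that joins a visited to an unvisited
vertex and lies on a non-trivial face. Visit that vertex and reveal its remaining
labels.

When no such edge is left, every revealed non-trivial face has all its vertices
visited, because its boundary is connected. The visited set is then
$S\cup V(\eta)$, and all unrevealed faces are trivial. Hence $\eta$ is determined
by the revealed labels, and the number of later steps is $|V(\eta)\setminus S|$.

Since the model is damped, $W^S(\eta)$ is at most a product of one factor for
each step. The initial factor is $\kappa^{|S|}\prod d_f^{-2}$, and its sum over
the initial labels is at most $(\kappa\zeta(2)^{10})^{|S|}$. The factor of a
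later step is $T\prod d_f^{-2}$, with the product over the newly revealed faces.
The four faces of the edge through which we enter are already revealed, and one
of them is non-trivial. By Proposition~\ref{prop_local}(1), this factor times
$\theta^{-1}$ sums to at most $1$, whatever has been revealed before. Summing
from the last step backwards proves the second inequality.

For the first inequality, take $S=\{v\}$, keep $T_v$ in place of $\kappa$, and
bound the initial sum by Proposition~\ref{prop_local}(2).
\end{proof}

\begin{theorem}[Decay of correlations]
\label{thm_decay}
There is an absolute constant $C$ such that the following statements hold for
every damped model on every triangulation.
\begin{enumerate}
\item
  If $O_1$ and $O_2$ are supported in disjoint non-empty sets $X$ and $Y$ at
  distance $r$, then
\begin{equation}
  |\langle O_1O_2\rangle-\langle O_1\rangle\langle O_2\rangle|
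  \leq C^{|X|+|Y|}\,\|O_1\|_\infty\|O_2\|_\infty\,e^{-r/20}.
\end{equation}
\item
  Let $O$ be supported in $X$, and let $B$ be the set of vertices at distance at
  most $r$ from $X$. Suppose that a second damped model, possibly on another
  triangulation, agrees with the first on all edges and faces that meet $B$. Then
  their expectation values satisfy
  $|\langle O\rangle-\langle O\rangle'|\leq C^{|X|}\|O\|_\infty e^{-r/20}$.
\item
  The probability that a given four-simplex lies in a polymer with more than $n$
  four-simplices is at most $0.43\,(4/5)^n$.
\end{enumerate}
\end{theorem}

The proof compares two copies of the model, as in van den Berg's method of
disagreement paths~\cite{vdB93}. The condition $\xi<1$ below is of the type used
by Fern\'andez, Ferrari and Garcia~\cite{FFG01} for polymers with positive
weights.

\begin{proof}
Since all weights are non-negative, a polymer $\gamma$ occurs with probability at
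most $W(\gamma)$. Statement (3) thus follows from Lemma~\ref{lemma_growth}.

Put $m=1/20$. The same lemma and $\sup_{s>0}se^{-as}=1/(ea)$ give, for every
vertex $v$,
\begin{equation}
\label{eq_xi}
  \sum_{\gamma\ni v}(|\gamma|-1)\,e^{m(|\gamma|-1)}\,W(\gamma)
  \leq\frac{0.43}{e\,(\log\frac54-m)}<\xi:=0.92 .
\end{equation}

\emph{Exchange of polymers.} For (1), we write
\begin{equation}
\label{eq_twocopies}
  Z^2\bigl(\langle O_1O_2\rangle-\langle O_1\rangle\langle O_2\rangle\bigr)
  =\sum_{d,d'}\bigl(W_{O_1O_2}(d)\,W(d')-W_{O_1}(d)\,W_{O_2}(d')\bigr).
\end{equation}
A \emph{chain} is a sequence of polymers of $d$ or $d'$ in which consecutive
members intersect. The pair $(d,d')$ is \emph{linked} if some chain begins with a
polymer that meets $X$ and ends with one that meets $Y$.

If the pair is not linked, exchange between $d$ and $d'$ all polymers that are
joined to $Y$ by a chain. These polymers are disjoint from $X$ and from all other
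polymers of both copies. The exchange is therefore an involution on the unlinked
pairs, and it turns the first term of~\eqref{eq_twocopies} into the second. The
unlinked pairs cancel. With $S=X\cup Y$, it remains by~\eqref{eq_source} to bound
\[
  \Sigma:=Z^{-2}\sum_{\rm linked}W^S(d)\,W^S(d').
\]

\emph{Summation over chains.} Let $\eta$ and $\eta'$ consist of the polymers of
$d$ and $d'$ that meet $S$, and put $b=|V(\eta)|+|V(\eta')|$. Choose a shortest
chain $\gamma_1,\ldots,\gamma_n$ from $X$ to $Y$. Its members are distinct and
alternate between the two copies. The inner members
$\gamma_2,\ldots,\gamma_{n-1}$ do not meet $S$. Each $V(\gamma_i)$ is connected
in $(V,E)$, so that
\begin{equation}
\label{eq_length}
  r\leq b+\sum_{i=2}^{n-1}(|\gamma_i|-1).
\end{equation}

Fix $\eta$, $\eta'$ and the inner members. The remaining polymers of each copy
form a labelling, and their total weight is at most $Z$.

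If there are inner members, then $\gamma_2$ contains a vertex of $\gamma_1$.
There are at most $b$ choices for this vertex together with the copy of
$\gamma_1$, and this fixes the copies of all other members. For $i\geq2$, the
polymer $\gamma_{i+1}$ is disjoint from $\gamma_{i-1}$, because both belong to the
same copy. It therefore contains one of at most $|\gamma_i|-1$ vertices of
$\gamma_i$. Using~\eqref{eq_length} and applying~\eqref{eq_xi} to each inner
member, starting with the last, we find
\[
  \Sigma\leq e^{-mr}\sum_{\eta,\eta'}W^S(\eta)\,W^S(\eta')\,
  e^{mb}\Bigl(1+\frac{b\,\xi}{1-\xi}\Bigr).
\]
Since $e^m<1/\theta$, the factor depending on $b$ is at most $C\theta^{-b}$.
Moreover, $b\leq2|S|+|V(\eta)\setminus S|+|V(\eta')\setminus S|$.
Lemma~\ref{lemma_growth} now gives $\Sigma\leq C^{|S|}e^{-mr}$, which proves (1).

\emph{Comparison of two models.} For (2), we write
\[
  ZZ'(\langle O\rangle-\langle O\rangle')
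  =\sum_{d,d'}\bigl(W_O(d)\,W'(d')-W(d)\,W'_O(d')\bigr).
\]
If all polymers joined to $X$ by a chain lie in $B$, they can be exchanged, and
these pairs cancel. For any other pair, choose a shortest chain
$\gamma_1,\ldots,\gamma_n$ that begins at $X$ and whose last member leaves $B$.
Then $\gamma_2,\ldots,\gamma_n$ do not meet $X$. The preceding summation applies
with $S=X$, with $\gamma_2,\ldots,\gamma_n$ as the inner members, and with $ZZ'$
in place of $Z^2$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item
  For the projector model, observables of the dual variables are averaged with
  the probability measure of Proposition~\ref{prop_projector}. If all $n_f\geq4$,
  the correlation length of dihedral angles, and of bounded functions of the
  areas, is at most $20$ for every $\beta\leq\infty$. On these triangulations,
  tuning $\beta$ therefore cannot produce a large correlation length, and there
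  is no Coulomb phase. These are the two scenarios suggested for this model in
  Section~4.4 of~\cite{Pf02}.
\item
  By statement (2), the expectation value of every local observable on the
  periodic hypercubic triangulation has an infinite volume limit. The limit is
  approached exponentially fast, uniformly in $\beta$.
\item
  For the Perez--Rovelli model, statement (3) shows that the islands of non-zero
  spin predicted in~\cite{BCHT} are small on every triangulation. We have not
  optimized the constants.
\end{enumerate}
\end{remark}

\section{Conclusion}
\label{sect_conclusion}

The sum rules of Proposition~\ref{prop_sumrules} control the $10j$-symbol for all
labels, including very unequal ones and those at the border of admissibility.
They show that the model with normalized intertwiners and trivial face amplitude
converges, with all moments of its dual variables. They also show that the
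constrained gauge theory of the connection picture has a uniformly bounded
correlation length whenever each triangle lies in at least four four-simplices.

Several questions remain open. Theorem~\ref{thm_decay} does not cover the
projector model with $\beta>1$ if some $n_f=3$, although the measure exists in
that case. It does not cover the normalized model either, and we have not shown
that the dual weight of this model is positive or local. Finally, the bound
$T\leq C\prod d_{ab}^{-1/5}$ suggested in~\cite{BCHT} is neither used nor proved
here. Our inequality $T\leq\pi^2/(8\max d_{ab})$ gives the exponent $1/10$, which
is sufficient for the hypothesis made in~\cite{BD13}.

\end{document}
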